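# The metric mean dimension of generic Hölder and Sobolev homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Faria, Hazard and Tresser proved that infinite topological entropy is generic in Hölder closures, and in some Sobolev closures, of the bi-Lipschitz homeomorphisms of a manifold. We remove the restrictions on the Sobolev exponents and the need for bi-Lipschitz approximation, and we strengthen infinite entropy to positive upper metric mean dimension. In many cases we find the exact generic value. For bi-$W^{1,p}$ homeomorphisms in even dimension $d\ge4$, it is $d$, $d/2$ or $d^2/(d+2p)$ according as $p\le d-1$, $d-1<p<d$ or $p\ge d$. In the $C^\alpha$-closure of the bi-Lipschitz homeomorphisms, in even dimension, it is $d(1-\alpha)/\max(1,2\alpha)$.

## 1. Introduction

Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $d\ge2$, embedded in a Euclidean space, and $m=\lfloor d/2\rfloor$.

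For a homeomorphism $f$ of $M$, let $s(n,\epsilon)$ be the largest size of an $(n,\epsilon)$-separated set. Put
$$h(f,\epsilon)=\limsup_{n\to\infty}\frac{\log s(n,\epsilon)}n,\qquad \operatorname{mdim}f=\limsup_{\epsilon\to0}\frac{h(f,\epsilon)}{\log(1/\epsilon)}.$$
This is the upper metric mean dimension of Lindenstrauss and Weiss [LW]. It satisfies $\operatorname{mdim}f=\operatorname{mdim}f^{-1}\le d$. If it is positive, then $h_{\rm top}(f)=\infty$.

We use the spaces of [FHT], with the following complete metrics.

- For $0\le\alpha\le1$, $\mathcal H^\alpha$ consists of the homeomorphisms $f$ with $f^{\pm1}$ $\alpha$-Hölder (continuous if $\alpha=0$, Lipschitz if $\alpha=1$). The distance is $\|f-g\|_{C^\alpha}+\|f^{-1}-g^{-1}\|_{C^\alpha}$. For $\alpha<\beta\le1$, $\mathcal H^\beta_\alpha$ is the closure of $\mathcal H^\beta$ in $\mathcal H^\alpha$.
- For $1\le p,p^*<\infty$, $\mathcal S^{p,p^*}$ consists of the homeomorphisms with $f\in W^{1,p}$ and $f^{-1}\in W^{1,p^*}$. The distance is $\|f-g\|_{C^0\cap W^{1,p}}+\|f^{-1}-g^{-1}\|_{C^0\cap W^{1,p^*}}$. The closure of $\mathcal H^1$ in this space is $\mathcal S^{p,p^*}_{\rm Lip}$. We write $q=\max(p,p^*)$.

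### Previous results

Yano [Y] proved that infinite entropy is $C^0$-generic. Carvalho, Rodrigues and Varandas [CRV] showed that $\operatorname{mdim}f=d$ is $C^0$-generic.

De Faria, Hazard and Tresser [FHT] proved that infinite entropy is generic in $\mathcal H^1_\alpha$, and in $\mathcal S^{p,p^*}_{\rm Lip}$ when $d=2$ or $p,p^*>d-1$. Their preprint states the latter result for $\mathcal S^{p,p^*}$, but its proof starts from a bi-Lipschitz map. A separate argument there covers the whole of $\mathcal S^{p,1}$, $p>1$, on oriented surfaces.

Hölder interval maps of positive metric mean dimension were constructed in [MRA]. A theorem of Baraviera, Carvalho and Pessil [BCP] gives $\operatorname{mdim}f\le d(1-\alpha)$ for every $\alpha$-Hölder map of $M$. I know of no earlier generic lower bound for $\operatorname{mdim}$ in a Sobolev topology, or in a Hölder topology with $\alpha>0$.

### New results

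**Theorem 1.** Let $1\le p,p^*<\infty$. In each of $\mathcal S^{p,p^*}$ and $\mathcal S^{p,p^*}_{\rm Lip}$, a generic $f$ satisfies:

- (a) $\operatorname{mdim}f=d$ if $d\ge3$ and $q\le d-1$;
- (b) $\operatorname{mdim}f=d/2$ if $d-1<q<d$, or if $d=2$ and $q=1$;
- (c) $\operatorname{mdim}f\ge dm/(m+q)$ if $q\ge d$.

**Theorem 2.** Let $0\le\alpha<\beta\le1$, with the convention $1/0=\infty$.

- (a) A generic $f\in\mathcal H^\beta_\alpha$ has $\operatorname{mdim}f\ge1-\alpha/\beta$.
- (b) A generic $f\in\mathcal H^1_\alpha$ has $\operatorname{mdim}f\ge(1-\alpha)\min(d,m/\alpha)$.

**Theorem 3.** Let $f$ be any homeomorphism of $M$.

- (a) If $f\in\mathcal H^\alpha$, then $\operatorname{mdim}f\le d(1-\alpha)/\max(1,2\alpha)$.
- (b) If $f\in W^{1,p}$, with $p>d-1$ or $(d,p)=(2,1)$, then $\operatorname{mdim}f\le d/2$.
- (c) If $f^{\pm1}\in W^{1,p}$ with $p\ge d$, then $\operatorname{mdim}f\le d^2/(d+2p)$.

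In particular, **infinite entropy is generic in every $\mathcal S^{p,p^*}$ and every $\mathcal H^\beta_\alpha$, in every dimension $d\ge2$.** The following generic values are exact.

| Space | Range | Generic $\operatorname{mdim}$ |
|---|---|---|
| $\mathcal S^{p,p^*}$ | $d\ge3$, $q\le d-1$ | $d$ |
| $\mathcal S^{p,p^*}$ | $d-1<q<d$, or $(d,q)=(2,1)$ | $d/2$ |
| $\mathcal S^{p,p}$ | $p\ge d$, $d$ even | $d^2/(d+2p)$ |
| $\mathcal H^1_\alpha$ | $d$ even, or $\alpha\le m/d$ | $d(1-\alpha)/\max(1,2\alpha)$ |

In the remaining cases we prove the positive lower bounds above, but do not claim that they are sharp.

**Ideas and credit.** The scheme of placing robust horseshoes along a periodic orbit is that of [Y, FHT, CRV]. The main additional idea is to make a perturbation that is large in norm, and then make it small by a conjugacy (Sections 4 and 6). The radial maps of Section 4 resemble cavitation in nonlinear elasticity. Thin tubes of small Sobolev energy appear in [AABT, BHM]. The factor $2$ in (3.1) is analogous to the one in Fathi's entropy bound [Fa].

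## 2. Tools

Constants $c,C>0$ may change from line to line. We use two standard facts for $d\ge2$. A compactly supported diffeomorphism of $\mathbb R^d$ can be prescribed, injectively, on a finite set. It can also be chosen to agree on a compact set with a given linear map of positive determinant.

### 2.1. Robust horseshoes

Call $g$ *$(N,\epsilon)$-robust* if $h(\tilde g,\epsilon)\ge\log N$ for all $\tilde g$ in a $C^0$-neighbourhood of $g$. This is an open condition. Intersecting countably many open dense sets gives the following.

**Lemma 2.1.** Let $X$ be one of our spaces. Suppose that, for all $D'<D$ and $\epsilon_0>0$, the maps that are $(N,\epsilon)$-robust for some $\epsilon<\epsilon_0$ and $N\ge\epsilon^{-D'}$ are dense in $X$. Then $\operatorname{mdim}\ge D$ generically in $X$.

We use a simple form of covering relations [ZG]. A *box* is a compact set $Q$, together with a chart $\pi$ defined on a neighbourhood of $Q$, such that $\pi(Q)=\prod_i[a_i,b_i]$. Fix an index $1\le u<d$. We say that $Q$ *covers* $Q'$ under $g$ if $g(Q)$ lies in the domain of $\pi'$ and $G=\pi'g$ satisfies:

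- for $i\le u$, $G_i<a_i'$ on the face $\{\pi_i=a_i\}$ and $G_i>b_i'$ on the face $\{\pi_i=b_i\}$;
- for $i>u$, $a_i'<G_i<b_i'$ on $Q$.

This condition is $C^0$-open in $g$.

**Lemma 2.2.** If $Q_t$ covers $Q_{t+1}$ under $g$ for $0\le t<n$, then some $x$ has $g^tx\in Q_t$ for $0\le t\le n$.

*Proof.* Normalise all boxes to $[-1,1]^d$ and put $G^t=\pi_{t+1}g\pi_t^{-1}$. On the cube of tuples $(x^0,\dots,x^n)$, assign a function to each variable $x^t_i$. For $i\le u$ take $G_i^t(x^t)-x_i^{t+1}$, or $x_i^n$ if $t=n$. For $i>u$ take $x_i^t-G_i^{t-1}(x^{t-1})$, or $x_i^0$ if $t=0$. Each function is negative where its variable is $-1$ and positive where it is $1$. The Poincaré–Miranda theorem gives a common zero, which is the required orbit. ∎

Suppose that for each $j\in\mathbb Z/k$ we have $N$ boxes at mutual distances greater than $\epsilon$, each covering all boxes of family $j+1$ under $g$. Then $g$ is $(N,\epsilon)$-robust.

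### 2.2. Small perturbations

All our perturbations have the form $\psi f\phi$ with $\phi,\psi$ bi-Lipschitz. They preserve $\mathcal S^{p,p^*}$ and $\mathcal H^\beta$. To prove density in a space defined as a closure, we may therefore start in $\mathcal H^\beta$ or $\mathcal H^1$, and we stay there.

Put
$$\mathcal E(g;V)=\int_V|Dg|^p+\int_{g(V)}|Dg^{-1}|^{p^*}.$$
Suppose $g_n^{\pm1}\to f^{\pm1}$ uniformly. In each application this will be clear from the supports. We then have two criteria.

**(H)** If the maps $g_n^{\pm1}$ are bounded in $C^\gamma$ for some $\gamma>\alpha$, then $g_n\to f$ in $\mathcal H^\alpha$, by interpolation.

**(S)** Suppose $g_n=f$ outside $V_n$, where $V_n$ is covered by a bounded number of balls with radii tending to $0$. Then $\mathcal E(f;V_n)\to0$, by absolute continuity of the integral. Hence $g_n\to f$ in $\mathcal S^{p,p^*}$ provided $\mathcal E(g_n;V_n)\to0$.

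Let $\psi_n$ be uniformly bi-Lipschitz and supported in a bounded number of disjoint balls with radii tending to $0$. The criteria show that $\psi_nf\to f$, for $f\in\mathcal S^{p,p^*}$ or for $f\in\mathcal H^\beta\subset\mathcal H^\alpha$. We call these *elementary perturbations*.

**Lemma 2.3** (closing, as in [FHT]). Every such $f$ is a limit of elementary perturbations having a periodic orbit.

*Proof.* Assume $f$ has no periodic point. Among $x,fx,\dots,f^nx$ choose a closest pair $f^ix,f^jx$ with $i<j$. Their distance $\rho$ tends to $0$ as $n\to\infty$. The $\rho/4$-neighbourhood of the geodesic joining them contains no other point of this orbit segment. Rescaling a fixed model gives a uniformly bi-Lipschitz $\psi$, supported there, with $\psi(f^jx)=f^ix$. Then $f^ix$ is periodic for $\psi f$. ∎

**Lemma 2.4** (averaging). Fix $f\in\mathcal S^{p,p^*}$ and finitely many disjoint smooth, bi-Lipschitz coordinate patches. Let $T$ be a diffeomorphism preserving each patch and supported in a compact subset $Z$ of their union. Let $A\subset\mathbb R^d$ be a measurable set of vectors $v$ for which $Z+v$ stays in the patches, and put $T_v=T(\cdot-v)+v$ in each patch. Then
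$$\int_A\mathcal E\big(T_vf;f^{-1}(Z+v)\big)\,dv\le C\int_Z\big(1+|DT|^q+|DT^{-1}|^q\big),$$
with $C$ independent of $T$ and $Z$.

*Proof.* By the chain rule, the two terms of the energy are bounded, patch by patch, by constant multiples of
$$\int(1_Z|DT|^p)(f(x)-v)\,|Df(x)|^p\,dx,\qquad \int_Z|Df^{-1}(T^{-1}y+v)|^{p^*}|DT^{-1}(y)|^{p^*}dy.$$
Integrate in $v$ first. ∎

## 3. Upper bounds: proof of Theorem 3

Let $\epsilon$ be small. Partition $M$ into Borel cells of diameter at most $\epsilon$, so that a ball of radius $R\ge\epsilon$ meets at most $C(R/\epsilon)^d$ cells. The closure of the set of itineraries is a subshift, of entropy $h\ge h(f,\epsilon)$. Let $(Y_t)$ be the stationary process given by a measure of maximal entropy, and let $\mathsf H$ denote Shannon entropy. Then
$$h\le\mathsf H(Y_1\mid Y_0)\le\mathsf H(Y_0),\qquad 2h\le\mathsf H(Y_{-1},Y_1\mid Y_0).\tag{3.1}$$
Indeed, by stationarity the last quantity equals $\mathsf H(Y_0\mid Y_{-1})+\mathsf H(Y_1\mid Y_0,Y_{-1})$. Every finite word of the subshift is realised by an orbit.

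**Proof of (a).** We may assume $\alpha>0$. The image of a cell meets at most $C\epsilon^{-d(1-\alpha)}$ cells. So $h\le d(1-\alpha)\log(1/\epsilon)+C$.

A cell is also covered by $C\epsilon^{d-d/\alpha}$ sets of diameter $\epsilon^{1/\alpha}$. The image and preimage of each such set meet boundedly many cells. So $2h\le d(1/\alpha-1)\log(1/\epsilon)+C$. ∎

For the other parts write $S_t=\partial B(x,t)$. If $p>d-1$ or $(d,p)=(2,1)$, a continuous $w\in W^{1,p}$ satisfies the Sobolev inequality $(\operatorname{osc}_{S_t}w)^p\le Ct^{p-d+1}\int_{S_t}|Dw|^p$ for almost every small $t$. Thus, if $\operatorname{osc}_{S_t}w\ge c\epsilon$ for all $t\in(\rho,2\rho)$, then
$$\int_{B(x,2\rho)}|Dw|^p\ge c\,\epsilon^p\rho^{d-p}.\tag{3.2}$$

**Proof of (b).** Consider the finite measure $\nu(A)=|A|+|f(A)|+\int_A|Df|^p$. We claim that $A_x=B(x,\epsilon)\cap f^{-1}B(fx,\epsilon)$ has $\nu(A_x)\ge c\epsilon^d$. Put $w=\operatorname{dist}(f(\cdot),fx)$ and consider $t\in(\epsilon/2,\epsilon)$.

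- If $w\ge\epsilon/2$ on some $S_t$, connectedness gives $B(fx,\epsilon/2)\subset f(B(x,t))$. So $|f(A_x)|\ge c\epsilon^d$.
- If $w<\epsilon$ on some $S_t$, the connected set $M\setminus B(fx,\epsilon)$ misses $f(S_t)$. It therefore misses the small set $f(B(x,t))$. So $B(x,t)\subset A_x$.
- Otherwise $\min(w,\epsilon)$ oscillates by at least $\epsilon/2$ on every $S_t$. Then (3.2) gives $\int_{A_x}|Df|^p\ge c\epsilon^d$.

This proves the claim. A maximal disjoint family of sets $A_x$ thus has at most $C\epsilon^{-d}$ members. So $M$ is covered by $C\epsilon^{-d}$ sets which, together with their images, have diameter at most $4\epsilon$. Coding orbits at even times gives $s(2n,4\epsilon)\le(C\epsilon^{-d})^n$. ∎

**Proof of (c).** Let $F=(f^{-1},\mathrm{id},f)$, with values in Euclidean space. For small balls $B$ we have $\operatorname{diam}F(\partial B)\ge c\operatorname{diam}F(B)$. This holds because each component is a homeomorphism, and a bounded open subset of $\mathbb R^d$ has the same diameter as its boundary.

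Fix $x$ and put $G=F-F(x)$. Let $\rho=\rho(x)\le C\epsilon$ be the largest radius such that $|G|<\epsilon$ on $B(x,\rho)$. We claim that
$$\int_{\{|G|<4\epsilon\}}|DF|^p\ge c\,\epsilon^p\rho^{d-p}.\tag{3.3}$$
Let $w=\zeta(|G|/\epsilon)G$, where $\zeta$ is a fixed cutoff equal to $1$ on $[0,3]$ and $0$ on $[4,\infty)$. Then $|Dw|\le C|DF|1_{\{|G|<4\epsilon\}}$, so it suffices to prove (3.2) for $w$.

Suppose first that $|G|\ge2\epsilon$ on some $S_t$ with $\rho<t<2\rho$. Then $|w|$ varies by at least $\epsilon$ on every radial segment from $S_\rho$ to $S_{2\rho}$. Integrating along these segments gives (3.2).

Otherwise every such $S_t$ has a point with $|G|<2\epsilon$. If it also has a point with $|G|=3\epsilon$, then $\operatorname{osc}_{S_t}w\ge\epsilon$. If not, then $w=G$ on $S_t$, and the diameter inequality gives $\operatorname{osc}_{S_t}w\ge c\epsilon$. Again (3.2) holds, and the claim is proved.

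In each cell $P$ choose a maximal family $x_1,\dots,x_{n_P}$ whose $F$-images are $8\epsilon$-separated. Given $Y_0=P$, the pair $(Y_{-1},Y_1)$ has at most $Cn_P$ possible values. The sets $\{|F-F(x_i)|<4\epsilon\}$ are disjoint, lie within $C\epsilon$ of $P$, and contain the balls $B(x_i,\rho(x_i))$. By volume, at least half of the radii satisfy $\rho(x_i)\le C\epsilon n_P^{-1/d}$.

Since $p\ge d$, (3.3) shows that the integral of $|DF|^p$ over the $C\epsilon$-neighbourhood of $P$ is at least $c\epsilon^dn_P^{p/d}$. These neighbourhoods have bounded overlap, so $\sum_Pn_P^{p/d}\le C\epsilon^{-d}$. By (3.1) and Jensen's inequality,
$$\Big(1+\frac{2p}d\Big)h\le\mathsf H(Y_0)+\frac pd\,\mathbb E\log n_{Y_0}+C\le\log\sum_Pn_P^{p/d}+C\le d\log\frac1\epsilon+C.\qquad∎$$

## 4. Sobolev exponents below the dimension

In this section $q<d$ and $f\in\mathcal S^{p,p^*}$. Let $B_i$ be finitely many open balls, of radii below a constant depending on $M$, whose doubles $2B_i$ are disjoint. Put $W=\bigcup2B_i$.

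**Lemma 4.1** (shrinking a perturbation). Let $\theta$ be any diffeomorphism supported in $\bigcup B_i$. There is a bi-Lipschitz homeomorphism $\kappa$, equal to the identity outside $W$ and with $\kappa(B_i)\subset B_i$, such that
$$\mathcal E(\kappa\theta f\kappa^{-1};V)\le C\,\mathcal E(f;V)\qquad\text{for all Borel }V\supset W\cup f^{-1}W.$$
The constant depends only on $M$ and $q$.

*Proof.* Use normal coordinates, rescaled so that $B_i$ is the unit ball. Fix an integer $n\ge1/(d-q)$. For small $\sigma>0$ put
$$\kappa(x)=\chi(|x|)x,\qquad\chi(t)=\max\{\sigma,(t-1)_+^n\}\quad(0\le t\le2).$$
The singular values of $D\kappa$ are $\chi$, with multiplicity $d-1$, and $\chi+t\chi'$. Since $0\le\chi'\le n\chi^{1-1/n}$, we have $J_\kappa\le C\chi^{d-1/n}\le C\chi^q$. So $\tau=\kappa$ satisfies
$$\operatorname{Lip}\tau\le C,\qquad|(D\tau)^{-1}|^s\,|J_\tau|\le C\quad\text{a.e., for }1\le s\le q.\tag{4.1}$$

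The map $\kappa\theta$ equals $\kappa$ outside $\bigcup B_i$ and equals $\sigma\theta$ on $B_i$. On $B_i$ the two quantities in (4.1) are at most $C_\theta\sigma$ and $C_\theta\sigma^{d-q}$. Hence $\tau=\kappa\theta$ also satisfies (4.1) once $\sigma$ is small.

If $\tau_1,\tau_2$ satisfy (4.1), the chain rule and a change of variables give
$$\int_{\tau_1(A)}|D(\tau_2F\tau_1^{-1})|^s\le C\int_A|DF|^s\qquad(F\in W^{1,s}).$$
Apply this to $(\kappa\theta)f\kappa^{-1}$ and to $\kappa f^{-1}(\kappa\theta)^{-1}$. Both $\kappa$ and $\kappa\theta$ preserve $V$ and $f(V)$, since these sets contain $W$. ∎

Let $\Gamma$ be the directed graph with an edge $i\to j$ whenever $f(B_i)\cap B_j\ne\emptyset$.

**Lemma 4.2.** We can choose $\theta$ so that, for every $\tilde g$ sufficiently $C^0$-close to $g=\kappa\theta f\kappa^{-1}$, every finite path in $\Gamma$ is the itinerary through the balls $B_i$ of a $\tilde g$-orbit.

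*Proof.* Since $\kappa(B_i)\subset B_i$, it suffices to prove this with $\theta f$ in place of $g$.

Choose distinct points $z_e\in B_i\cap f^{-1}B_j$, one for each edge $e=(i,j)$. Identify each $B_i$ diffeomorphically with $\mathbb R^d$ so that its points $z_e$ lie on $(-1,1)\times\{0\}$. Choose disjoint short closed intervals $I_e$ of this segment around the $z_e$, with $f(I_e)\subset B_j$.

In each $B_j$ take a compactly supported diffeomorphism $\theta_1$ with the following effect on all edges $e$ ending at $j$. It sends the $f$-image of the left endpoint of $I_e$ into $\{x_1<-1\}$, and that of the right endpoint into $\{x_1>1\}$. For small $\delta$, the box $Q_e=I_e\times[-\delta,\delta]^{d-1}$ has $f(Q_e)\subset B_j$, and the same inequalities hold on its end faces.

Next take $\theta_2$, compactly supported in each $B_j$, equal to $(x_1,x')\mapsto(x_1,\lambda x')$ on the compact sets $\theta_1f(Q_e)$. Put $\theta=\theta_2\theta_1$. For small $\lambda>0$, $Q_e$ covers $Q_{e'}$ under $\theta f$, with index $1$, whenever $e'$ starts where $e$ ends. Apply Lemma 2.2. ∎

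### Proof of Theorem 1(b)

The upper bound is Theorem 3(b), applied to $f$ or $f^{-1}$. For the lower bound we use Lemma 2.1. By Lemma 2.3 we may start with a map $f$ having a periodic orbit $(x_j)_{j\in\mathbb Z/k}$.

We may also assume that $k$ is even. To see this, take a small ball $B$ about $x_0$. Choose $y\ne x_0$ with $y,f^ky\in B$ and $f^jy\notin B$ for $0<j<k$. Take $\theta$ supported in $B$ with $\theta(x_0)=y$ and $\theta(f^ky)=x_0$. Then $\theta f$ has an orbit of period $2k$. By Lemma 4.1 and (S), its conjugate $\kappa\theta f\kappa^{-1}$ tends to $f$ as $B$ shrinks.

For small $\rho$ put
$$O_j=B(x_j,\rho),\qquad V=\bigcup_j\big(O_j\cup f^{-1}O_j\big).$$
For even $j$ take the single ball $B_j=B(x_j,\rho/2)$. For odd $j$ take $N\ge c_\rho\epsilon^{-d}$ balls of radius $\epsilon$ with disjoint doubles inside $O_j\cap f(B_{j-1})\cap f^{-1}(B_{j+1})$, which is an open neighbourhood of $x_j$.

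A path in $\Gamma$ has $N$ choices at every second step. So the map $g$ of Lemma 4.2 is $(\sqrt N,\epsilon)$-robust. It equals $f$ outside $V$, and $\mathcal E(g;V)\le C\mathcal E(f;V)$. By (S), $g\to f$ as $\rho\to0$, uniformly in $\epsilon$. Choosing first $\rho$ and then $\epsilon$ verifies Lemma 2.1 with $D=d/2$. ∎

### Proof of Theorem 1(a)

Keep the notation $x_j,O_j,V$. For every $j$ choose $N\ge c_\rho\epsilon^{-d}$ balls $B_{j,a}$ of radius $\epsilon$, with disjoint doubles inside $O_j\cap f^{-1}O_{j+1}$. In normal coordinates on $O_{j+1}$, choose for each pair $(a,a')$ a segment from $f(B_{j,a})$ to $B_{j+1,a'}$. Since $d\ge3$, these segments can be chosen disjoint.

Write one segment as $[0,\ell]\times\{0\}\subset\mathbb R\times\mathbb R^{d-1}$. Let $\Psi_s$ be a smooth flow on $\mathbb R$, supported in a slightly longer interval, with $\Psi_1(0)=\ell$.

Points of $\mathbb R^{d-1}$ have zero $q$-capacity, because $q\le d-1$ and $d-1\ge2$. So there are smooth $\varphi:\mathbb R^{d-1}\to[0,1]$ with $\varphi(0)=1$, with arbitrarily small support, and with $\int|\nabla\varphi|^q$ arbitrarily small. The diffeomorphism
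$$(t,y)\mapsto(\Psi_{\varphi(y)}(t),y)$$
takes the initial point of the segment to its final point. Its derivative and that of its inverse are bounded by $C(1+|\nabla\varphi(y)|)$, with $C$ independent of $\varphi$.

Let $T$ be the product of these maps over all segments, and let $Z$ be the union of their disjoint supports. For $v$ in a small ball independent of $\varphi$, the map $f_1=T_vf$ satisfies
$$f_1(B_{j,a})\cap B_{j+1,a'}\ne\emptyset\quad\text{for all }j,a,a'.$$
By Lemma 2.4 we can choose $\varphi$ and $v$ so that $\mathcal E(f_1;f^{-1}(Z+v))\le\rho$. Then $\mathcal E(f_1;V)\le\mathcal E(f;V)+\rho$.

Apply Lemmas 4.1 and 4.2 to $f_1$. The resulting $g$ is $(N,\epsilon)$-robust, equals $f$ outside $V$, and has $\mathcal E(g;V)\le C(\mathcal E(f;V)+\rho)$. As before, Lemma 2.1 applies, now with $D=d$. ∎

## 5. Proofs of Theorems 1(c) and 2(b)

Inversion is an isometry $\mathcal S^{p,p^*}\to\mathcal S^{p^*,p}$ that preserves $\operatorname{mdim}$. So in Theorem 1(c) we may assume $p=q\ge d$. In Theorem 2(b) we start with $f\in\mathcal H^1$. In both cases $f\in W^{1,d}$.

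We use two classical results. A homeomorphism in $W^{1,d}$ is differentiable almost everywhere and satisfies $|f(U)|=\int_U|J_f|$ for open $U$ (Väisälä, Reshetnyak; see [HK]). An almost everywhere differentiable map agrees with a $C^1$ map outside a set of arbitrarily small measure (Whitney; see [Fe, 3.1.16]).

### 5.1. Periodic points of positive measure

**Lemma 5.1.** After arbitrarily small elementary perturbations, $f$ has the following property. There are disjoint smooth coordinate patches $O_j$, $j\in\mathbb Z/k$, all identified with one Euclidean ball $O$, and a compact set $E\subset O$ of positive measure. The coordinate expressions $f_j$ of $f$ from $O_j$ to $O_{j+1}$ are defined near $E$, and
$$\sup\{|f_j(y)-y|:\operatorname{dist}(y,E)\le t\}=o(t)\qquad(t\to0).\tag{5.1}$$

*Proof.* Call $x$ *regular* if $f$ agrees with a local $C^1$ diffeomorphism on a set that contains $x$ and has density one at $x$. By the results just quoted, regular points are dense.

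Use Lemma 2.3 to obtain a periodic orbit $(x_j)$, and choose regular points $z_j$ close to the $x_j$. A smooth elementary perturbation moving $f(z_j)$ to $z_{j+1}$ makes $(z_j)$ a periodic orbit of regular points.

Take charts centred at the $z_j$, and let $F_j$ be the corresponding $C^1$ germs. Orient the charts so that $F_j$ preserves orientation for $0\le j<k-1$, and put $R_j=I$ for these $j$. Let $R=R_{k-1}$ be the identity or a reflection, according to the orientation of $F_{k-1}$.

An orientation-preserving $C^1$ germ $G$ fixing $0$ agrees near $0$ with a diffeomorphism supported in $B(0,r)$, whose bi-Lipschitz constant stays bounded as $r\to0$. Indeed, write $G=AG_1$ with $A$ linear and $DG_1(0)=I$. Replace $G_1$ by $x+\zeta(x/r)(G_1x-x)$, for a cutoff $\zeta$. Replace $A$ by a rescaling of a fixed compactly supported diffeomorphism equal to $A$ near $0$.

Apply this to $R_jF_j^{-1}$. After another elementary perturbation, $f_j=R_j$ for all $j$ on a set $E_0$ of density one at $0$. We may take $E_0$ to be $R$-invariant.

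Choose a small ball $O$ with $|O\cap E_0|>0$. If $R\ne I$, choose it disjoint from $RO$ and go round the orbit twice, first through $O$ and then through $RO$, identifying $RO$ with $O$ by $R$. In either case all $f_j$ are now the identity on $O\cap E_0$. So $Df_j=I$ at almost every point of this set. Egorov's theorem gives a compact subset $E$ of positive measure on which the differentiability is uniform. This is (5.1). ∎

### 5.2. A model horseshoe

Let $1\le u\le d/2$, and write points as $(x,y,z)\in\mathbb R^u\times\mathbb R^u\times\mathbb R^{d-2u}$. Put $\ell=10d$ and $K=4(\ell+2)$. For $L\in\mathbb N$ and $a\in\{1,\dots,L\}^u$, let
$$o_a=(\ell a,0,0),\qquad Q_a=o_a+[-1,1]^d,\qquad A_L(x,y,z)=(Lx,y,z).$$

**Lemma 5.2.** There is a diffeomorphism $H$ supported in a slab $\Sigma_L=A_L[-K_1,K_1]^d$, where $K_1\ge K$ depends only on $d$, such that
$$H(\ell a+\xi,y,z)=\Big(KL\xi,\ \frac{y-\ell a}{KL},\ \frac zK\Big)\quad\text{for }(\xi,y,z)\in[-2,2]^d.\tag{5.2}$$
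Both $H$ and $A_L^{-1}HA_L$ are $CL$-bi-Lipschitz.

*Proof.* Let $J$ act on each $o_a+[-2,2]^d$ as the rotation $(\ell a+\xi,y,z)\mapsto(\ell a-y,\xi,z)$. Cut it off in a fixed way inside the disjoint balls $B(o_a,4\sqrt d)$. Let $\Phi$ be a fixed compactly supported diffeomorphism equal to $(Ky,-x/K,z/K)$ on $[-\ell-2,\ell+2]^d$. Put $H=(A_L\Phi A_L^{-1})J$. Then (5.2) holds, and $A_L^{-1}HA_L=\Phi\,(A_L^{-1}JA_L)$. The maps $J$ and $\Phi$ are uniformly bi-Lipschitz, and conjugation by $A_L$ costs a factor of at most $L$. ∎

In (5.2) the last $d-u$ coordinates have modulus at most $1/4$. Also $KL/2>\ell L+1$. Hence, for continuous $w$,
$$|w-\mathrm{id}|\le\tfrac12\text{ on }Q_a\quad\Longrightarrow\quad Q_a\text{ covers every }Q_{a'}\text{ under }Hw.\tag{5.3}$$

For the rest of this section $u=m$, and $\Omega_L$ is the interior of $2\Sigma_L$. In the Hölder case we need to fold this slab.

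**Lemma 5.3.** Fix $n\in\mathbb N$. For large $L$ there is a smooth embedding $\Theta:\Omega_L\to\mathbb R^d$ with $\Theta(0)=0$ and $|D\Theta|+|(D\Theta)^{-1}|\le C_n$, such that
$$|\Theta w-\Theta w'|\le C_nL^{1/n}|w-w'|^\tau\qquad(m/d\le\tau\le1).\tag{5.4}$$

*Proof.* Define $b$ by $b^{dn}=\operatorname{diam}\Omega_L$. Join the planar segments $\{10i\}\times[-b/2,b/2]$, $i\in\mathbb Z$, alternately at the top and bottom by copies of a fixed smooth U-turn. Parametrise a thin tubular neighbourhood of this curve, of fixed width, by arclength and a multiple of the normal distance.

This embeds $\mathbb R\times(-1,1)$ in $\mathbb R\times(-b,b)$, with derivative and inverse derivative bounded independently of $b$. Rescaling gives a *fold*
$$\mathbb R\times(-W,W)\longrightarrow\mathbb R\times(-bW,bW)$$
with the same bounds. It takes points whose first coordinates differ by $\Delta$ to points whose first coordinates differ by at most $C(\Delta/b+W)$.

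Start with $\mathbb R^m\times(-2K_1,2K_1)^{d-m}$. A *round* consists of one fold in each coordinate plane $(i,j)$ with $i\le m<j$, using the current width in coordinate $j$. Let $\Theta$ be the composition of $n$ rounds, translated to fix $0$. The derivative bounds are clear.

Put $t=|w-w'|$. After $r$ rounds the widths are $2K_1b^{mr}$. By induction, the two images are then at distance at most $C_n(tb^{-(d-m)r}+b^{mr})$. The remaining rounds are $C_n$-Lipschitz, since their domains are convex.

If $t\ge1$, take the least $r\ge0$ with $t\le b^{dr}$. This gives
$$|\Theta w-\Theta w'|\le C_nb^{mr}\le C_nb^mt^{m/d}\le C_nL^{1/n}t^\tau.$$
If $t\le1$, use the Lipschitz bound. ∎

### 5.3. Inserting the model

Let $f$ be as in Lemma 5.1, and let $\epsilon\to0$. Choose the parameters as follows.

- *Sobolev case.* Fix $0<\mu<d/(m+q)$ and take $\Theta=\mathrm{id}$.
- *Hölder case.* Fix $\gamma\in(\alpha,1)$ and $n$. Put $\tau=\max(\gamma,m/d)$ and $\mu=(1-\gamma)/(\tau+1/n)$. Take $\Theta$ from Lemma 5.3.

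In both cases $L=\lfloor\epsilon^{-\mu}\rfloor$. Constants may depend on $f$ and on these fixed parameters, but not on $\epsilon$. The set $\epsilon\Theta(\Omega_L)$ contains $0$. Its diameter is $O(\epsilon^{1-\mu})$ in the first case and $O(\epsilon^\gamma)$ in the second, and so tends to $0$.

Lifting segments, with the bound on $(D\Theta)^{-1}$, gives $c>0$ such that
$$B(\Theta w,c)\subset\Theta\big(B(w,\tfrac12)\big)\qquad(w\in\Sigma_L),\tag{5.5}$$
and $\Theta^{-1}$ is $C$-Lipschitz on each of these balls $B(\Theta w,c)$.

Let $\widetilde H=\Theta H\Theta^{-1}$, extended by the identity. For $v\in E$, define in every patch
$$T_v(y)=v+\epsilon\widetilde H\big((y-v)/\epsilon\big),$$
and put $g=T_vf$.

**Robustness.** Call $a$ *good* if $v+\epsilon\Theta(o_a)\in E$. Choose $v$ uniformly at random in $E$. Since $|E\setminus(E-w)|\to0$ as $w\to0$, the expected proportion of bad indices tends to $0$. So, with probability tending to $1$, at least $L^m/2$ indices are good.

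Consider the boxes $v+\epsilon\Theta(Q_a)\subset O_j$ with $a$ good, in the chart $\Theta^{-1}((\cdot-v)/\epsilon)$. They lie within $C\epsilon$ of $E$, so by (5.1) $f_j$ moves their points by $o(\epsilon)$. By (5.5), in this chart $f_j$ is within $1/2$ of the identity on $Q_a$. By (5.3), each good box in $O_j$ covers every good box in $O_{j+1}$ under $g$. By (5.5), the boxes are at mutual distances at least $c\epsilon$. Thus $g$ is $(L^m/2,c\epsilon)$-robust, for a smaller $c$.

**Size in the Sobolev case.** The map $T_v$ is $CL$-bi-Lipschitz, and its support lies in a set of measure $C\epsilon^dL^m$. By Lemma 2.4, the expected energy of $g$ on the preimage of this set is at most $C\epsilon^dL^{m+q}$, which tends to $0$. By Markov's inequality we can choose $v=v(\epsilon)$ so that this energy tends to $0$ and half the indices are good. By (S), $g\to f$.

Lemma 2.1 now applies with $D=m\mu$. Letting $\mu\uparrow d/(m+q)$ along a sequence proves Theorem 1(c). ∎

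**Size in the Hölder case.** If $y\in\Theta(\Sigma_L)$ and $|y-y'|<c$, then (5.4) and (5.5) give
$$|\widetilde H^{\pm1}y-\widetilde H^{\pm1}y'|\le CL^{1/n}(L|y-y'|)^\tau.$$
Also $\|\widetilde H^{\pm1}-\mathrm{id}\|_\infty\le\operatorname{diam}\Theta(\Sigma_L)\le CL^{\tau+1/n}$. Since $\gamma\le\tau$, these two bounds give the Hölder seminorm estimate $[\widetilde H^{\pm1}-\mathrm{id}]_\gamma\le CL^{\tau+1/n}$. Hence
$$[T_v^{\pm1}-\mathrm{id}]_\gamma\le C\epsilon^{1-\gamma}L^{\tau+1/n}\le C.$$
As $f$ is bi-Lipschitz, (H) gives $g\to f$.

Lemma 2.1 applies with $D=m\mu$. As $n\to\infty$ and $\gamma\downarrow\alpha$, this tends to $(1-\alpha)\min(d,m/\alpha)$. Theorem 2(b) follows. ∎

## 6. Proof of Theorem 2(a)

Here $f$ need not be differentiable anywhere. We build a horseshoe at a scale $r$, using maps whose distortion is a power of $1/r$ times the number of branches. A conjugacy then shrinks the construction by more than any power of $r$.

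Fix $0<D<1-\alpha/\beta$. Choose $\gamma<\beta$ with $\gamma(1-D)>\alpha$. Then choose $\gamma_0\in(\gamma,\beta)$ and $\mu\in(1,2]$ with $\gamma_0^\mu=\gamma$.

By Lemma 2.3 we may start with $f\in\mathcal H^\beta$ having a periodic orbit. In charts centred on the orbit, the expressions $f_j$ of $f$ fix $0$. On a fixed small ball, both $F=f_j$ and $F=f_j^{-1}$ satisfy
$$|x-y|^{1/\gamma_0}\le|Fx-Fy|\le|x-y|^{\gamma_0}.\tag{6.1}$$
Below, $r\to0$, and constants are independent of $r$.

### Step 1: one covering

Fix $n>\gamma_0^{-2}$ and put
$$P=[-r,r]\times[-r^n,r^n]^{d-1},\qquad R=(2r)^{\gamma_0},\qquad s_0=4dR.$$
By (6.1), $f_j(P)\subset B(0,R)$, and the points $y_\pm=f_j(\pm re_1)$ are at least $r^{1/\gamma_0}$ apart. For small $r$, the end faces of $P$ are mapped to within $r^{1/\gamma_0}/10$ of $y_\pm$.

Define $\theta$ in chart $j+1$ as the composition of the following maps.

1. Rotate $B(0,R)$, with a cutoff in $B(0,2R)$, so that $y_+-y_-$ becomes a positive multiple of $e_1$. Let $t_-<t_+$ be the first coordinates of the rotated points.
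2. In the first coordinate, send the two trisection points of $[t_-,t_+]$ to $-r$ and $r$.
3. In each remaining coordinate, send $\pm R$ to $\pm r^n/2$.

In items 2 and 3 use the homeomorphism $\varphi$ of $\mathbb R$ that is the identity outside $[-2R,2R]$ and affine on the three pieces inside. Cut it off as
$$x_i\mapsto x_i+\zeta(x')\big(\varphi(x_i)-x_i\big).$$
Here $x'$ denotes the other coordinates, and $\zeta$ is a $C/R$-Lipschitz function with values in $[0,1]$, equal to $1$ on $[-2R,2R]^{d-1}$ and $0$ outside $[-3R,3R]^{d-1}$.

All slopes lie between $r^C$ and $r^{-C}$. So $\theta$ is $r^{-C}$-bi-Lipschitz and supported in the balls $B(0,s_0)$. By construction, $P$ covers $P$ under $\theta f_j$, with index $1$.

### Step 2: many branches

Take $H$ from Lemma 5.2 with $u=1$; the value of $L$ is chosen in Step 4. Let $\Lambda$ be the positive diagonal map taking $[-KL,KL]\times[-1,1]^{d-1}$ onto $P$. Put $\theta'=\Lambda H\Lambda^{-1}$ in each chart.

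We have $\Lambda A_L=\operatorname{diag}(r/K,r^n,\dots,r^n)$. So the bound on $A_L^{-1}HA_L$ shows that $\theta'$ is $Lr^{-C}$-bi-Lipschitz. It is supported in $B(0,Cr)\subset B(0,s_0)$.

By (5.2), $\theta'$ maps each box $\Lambda Q_a$ into $P$, taking end faces into the corresponding end faces. Each $\Lambda Q_{a'}$ lies in $P$ and has the same cross-section as $P$. Hence each $\Lambda Q_a$ covers every $\Lambda Q_{a'}$ under $\theta f_j\theta'$. These $L$ boxes are at mutual distances at least $cr/L$.

### Step 3: a conjugacy that keeps Hölder bounds

Put
$$\eta=(\log1/s_0)^{-(\mu-1)/2},\qquad\chi_1(s)=\exp\big(1-\eta(\log1/s)^\mu\big),\qquad\lambda=\chi_1(s_0).$$
Let $\chi=\min\{1,\max(\lambda,\chi_1)\}$, and define $\kappa(x)=\chi(|x|)x$ in each chart.

The map $\kappa$ is bi-Lipschitz, and equals $x\mapsto\lambda x$ on $B(0,s_0)$. It is supported in balls of radius $\exp(-\eta^{-1/\mu})$, which tends to $0$. Moreover $\log(1/\lambda)=(\log1/s_0)^{(\mu+1)/2}-1$, so
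$$r=\lambda^{o(1)}.\tag{6.2}$$

**Claim.** The maps $\kappa f^{\pm1}\kappa^{-1}$ are bounded in $C^\gamma$ as $r\to0$.

*Proof.* We first show that, for $|y|\le|x|=s\le1/e$,
$$\tfrac12\chi(s)|x-y|\le|\kappa x-\kappa y|\le C\log(1/s)\,\chi(s)|x-y|.\tag{6.3}$$
Since $\chi$ is nondecreasing, $\kappa x-\kappa y=\chi(s)(x-ty)$ for some $t\in[0,1]$. Now $|x-ty|\ge(1-t)|y|$, so $|x-y|\le2|x-ty|$. This is the lower bound. For the upper bound, $t\chi'(t)\le2\chi(t)\log(1/t)$ gives
$$|y|\big(\chi(s)-\chi(|y|)\big)\le2\chi(s)\int_{|y|}^s\log(1/t)\,dt\le2\chi(s)(s-|y|)(1+\log1/s),$$
and we add $\chi(s)|x-y|$.

Next, $\chi_1(s^{\gamma_0})=e^{1-\gamma}\chi_1(s)^\gamma$ and $\lambda\le\lambda^\gamma$. Therefore $\chi(s^{\gamma_0})\le e\,\chi(s)^\gamma$.

Let $F=f_j^{\pm1}$, and let $x,y$ lie in a fixed small ball about $0$. Put $s=\max(|x|,|y|)$. By (6.1), $s^{1/\gamma_0}\le\max(|Fx|,|Fy|)\le s^{\gamma_0}$. Using (6.3) twice, and $|x-y|\le2s$, we get
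$$|\kappa Fx-\kappa Fy|\le C\log(1/s)\,\chi(s)^\gamma|x-y|^\beta\le C\log(1/s)\,s^{\beta-\gamma}|\kappa x-\kappa y|^\gamma\le C|\kappa x-\kappa y|^\gamma.$$
For small $r$, $\kappa$ preserves these fixed balls, and $\kappa f^{\pm1}\kappa^{-1}=f^{\pm1}$ outside the concentric balls of half the radius. The claim follows. ∎

### Step 4: conclusion

Take $L=\lfloor\lambda^{-D/(1-D)}\rfloor$ and put
$$g=\kappa\,\theta f\theta'\kappa^{-1}=(\kappa\theta\kappa^{-1})(\kappa f\kappa^{-1})(\kappa\theta'\kappa^{-1}).$$
The outer factors are copies of $\theta$ and $\theta'$ rescaled by $\lambda$, and are supported in balls of radius at most $\lambda$. By (6.2), their bi-Lipschitz constants are at most $\lambda^{-o(1)}$ and $\lambda^{-D/(1-D)-o(1)}$, respectively.

An $A$-bi-Lipschitz homeomorphism $\psi$ supported in a ball of radius $\lambda$ satisfies $[\psi^{\pm1}-\mathrm{id}]_\omega\le CA^\omega\lambda^{1-\omega}$. So the left factor and its inverse are bounded in $C^\omega$ for every $\omega<1$. The right factor and its inverse are bounded in $C^\omega$ for every $\omega<1-D$. Together with the claim, this shows that $g^{\pm1}$ are bounded in $C^\omega$ for every $\omega<\gamma(1-D)$. Since $\gamma(1-D)>\alpha$, (H) gives $g\to f$ in $\mathcal H^\alpha$.

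By Step 2, $g\in\mathcal H^\beta$ is $(L,\epsilon)$-robust with
$$\epsilon=c\lambda r/L=\lambda^{1/(1-D)+o(1)}.$$
Thus $L=\epsilon^{-D+o(1)}$, and Lemma 2.1 gives $\operatorname{mdim}\ge D$ generically. Letting $D\uparrow1-\alpha/\beta$ along a sequence finishes the proof. ∎

## References

[AABT] A. Azevedo, D. Azevedo, M. Bessa, M. J. Torres, *Genericity of ergodicity for Sobolev homeomorphisms*, arXiv:2504.18993.

[BCP] A. Baraviera, M. Carvalho, G. Pessil, *Metric mean dimension, Hölder regularity and Assouad spectrum*, arXiv:2407.15774.

[BHM] O. Bouchala, S. Hencl, A. Molchanova, *Injectivity almost everywhere for weak limits of Sobolev homeomorphisms*, arXiv:1912.05413.

[CRV] M. Carvalho, F. B. Rodrigues, P. Varandas, *Generic homeomorphisms have full metric mean dimension*, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1910.07376.

[Fa] A. Fathi, *Expansiveness, hyperbolicity and Hausdorff dimension*, Comm. Math. Phys. 126 (1989), 249–262.

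[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FHT] E. de Faria, P. Hazard, C. Tresser, *Genericity of infinite entropy for maps with low regularity*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 601–664; arXiv:1709.02431.

[HK] S. Hencl, P. Koskela, *Lectures on Mappings of Finite Distortion*, Lecture Notes in Math. 2096, Springer, 2014.

[LW] E. Lindenstrauss, B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000), 1–24.

[MRA] J. Muentes Acevedo, S. Romaña, R. Arias, *Hölder continuous maps on the interval with positive metric mean dimension*, arXiv:2212.09842.

[Y] K. Yano, *A remark on the topological entropy of homeomorphisms*, Invent. Math. 59 (1980), 215–220.

[ZG] P. Zgliczyński, M. Gidea, *Covering relations for multidimensional dynamical systems*, J. Differential Equations 202 (2004), 32–58.
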